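\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\KL}{KL}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Yh}{\hat{Y}}
\newcommand{\yh}{\hat{y}}
\newcommand{\e}{\epsilon}
\allowdisplaybreaks

\begin{document}

\title{Lossy Compression with Non-Causal Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In compression with actions, an encoder that knows a state sequence in advance steers the output of a noisy channel, and this output is then compressed. Zhao, Chia and Weissman found the minimum rate for lossless reconstruction and gave a single-letter upper bound for lossy reconstruction. We prove that their bound is tight whenever the output is binary, for every distortion measure and at all cost and distortion levels. Among the distortion measures that vanish exactly on the diagonal, we find all those for which the bound is always tight: they are the one-way distances around a circle. In particular, the bound can be loose for Hamming distortion on three letters. Under Hamming distortion it is nevertheless within one bit of the optimum on every alphabet. Our converses hold in exponentially strong form, which at zero distortion strengthens the lossless theorem.
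\end{abstract}

\section{Introduction}

Suppose that a source can be modified, at a cost and not quite reliably, before it is compressed. An action encoder observes an i.i.d.\ state sequence $S^n$ and chooses actions $A^n$. A memoryless channel $p(y|a,s)$ produces $Y^n$, and a compressor describes $Y^n$ to a decoder that has side information $Z^n$. Zhao, Chia and Weissman \cite{ZCW} introduced this model. Their main theorem states that the minimum rate for a lossless description at average cost $B$ is
\begin{equation}\label{eq:lossless}
R(B)=\min\; I(V;S|Z)+H(Y|V,Z),
\end{equation}
where the minimum is over all $p(v|s)$ and actions $a(s,v)$ that meet the cost constraint.

What happens to this theorem when the decoder tolerates distortion? With $Z^n$ also at the compressor, it is shown in \cite{ZCW} that the rate obtained by replacing $H(Y|V,Z)$ with $I(Y;\Yh|V,Z)$ is achievable. A lossy converse is proved there only when the actions depend causally on the state. The non-causal case is left open even for the example that motivates the model, a binary encoder whose output bits are flipped by faulty circuitry.

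We show that the answer depends on the distortion measure. The natural extension of \eqref{eq:lossless} is exact for every binary output, with no restriction on the state, the actions, the side information or the distortion. On larger alphabets, consider the distortion measures for which zero distortion means lossless reconstruction. For such a measure the extension is exact for all sources, channels and costs if and only if the measure is a clockwise distance between points on a circle. Hence it fails for every metric on three or more points. For Hamming distortion, the loss never exceeds one bit.

The problem is related to channel coding with non-causal state information \cite{GP}, for which an exponential strong converse is given in \cite{Oohama}. It is also related to the source coding game with a helpful switcher \cite{PCS}. There the rate-distortion function is found when the switcher sees its sources in advance without noise, and bounds are given for noisy observations. The converse for \eqref{eq:lossless} in \cite{ZCW} uses the Csisz\'ar sum identity, as in \cite{GP}. We instead dualize the single-letter problem in the manner of Csisz\'ar \cite{Csiszar} and tensorize the resulting functional inequality. This route to strong converses has been used for other problems by Liu, van Handel and Verd\'u \cite{LHV}. What makes it work here is a comparison of a covering norm, attached to the distortion measure, with a sum of weighted maxima. Such sums are known in extreme value theory as $D$-norms \cite{Falk}, or as support functions of max-zonoids \cite{Molchanov}.

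Section \ref{sec:def} contains the definitions. Section \ref{sec:conv} proves the converse and evaluates a binary example. Section \ref{sec:large} gives the classification of distortion measures, and Section \ref{sec:concl} lists the questions that remain.

\section{Definitions}\label{sec:def}

All alphabets are finite, $|\Yc|\ge2$, and rates are in nats. A \emph{system} consists of a pmf $p(s,z)$ with positive marginals, a channel $p(y|a,s)$ and a real cost function $\Lambda(a,s,y)$. The pairs $(S_i,Z_i)$ are i.i.d. The distortion measure is a function $d:\Yc\times\hat{\Yc}\to[0,\infty)$.

\subsection{Lossy case with non-causal state information}

A code of length $n$ with $M$ messages consists of
\begin{itemize}
\item an action encoder $f_a:\Sc^n\to\Ac^n$;
\item a compressor $f_c:\Yc^n\times\Zc^n\to[1:M]$;
\item a decoder $f_d:[1:M]\times\Zc^n\to\hat{\Yc}^n$.
\end{itemize}
Write $\Lambda_n=\sum_i\Lambda(A_i,S_i,Y_i)$ and $d_n=\sum_i d(Y_i,\Yh_i)$. The \emph{rate-distortion-cost function} $R(B,D)$ is the infimum of the rates $R$ for which there are codes with $M\le e^{nR}$, $\limsup\E\Lambda_n/n\le B$ and $\limsup\E d_n/n\le D$.

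We call $R_0$ an \emph{exponential strong converse bound} at $(B,D)$ if for every $R<R_0$ there is a $c>0$ such that all codes with $M\le e^{nR}$ satisfy
\[
\Pr\{\Lambda_n\le nB,\ d_n\le nD\}\le 2e^{-cn}.
\]

\subsection{The single-letter expression}

Define
\begin{equation}\label{eq:Rstar}
R^*(B,D)=\min_{\E\Lambda\le B,\ \E d\le D} I(V;S|Z)+I(Y;\Yh|V,Z),
\end{equation}
where the joint pmf has the form $p(s,z)p(v|s)1_{\{a=a(s,v)\}}p(y|a,s)p(\yh|y,v,z)$, and an empty minimum is $+\infty$. For $\lambda,\mu\ge0$, let $L(\lambda,\mu)$ be the minimum of
\begin{equation}\label{eq:lag}
I(V;S|Z)+I(Y;\Yh|V,Z)+\lambda\E d+\mu\E\Lambda
\end{equation}
over all pmfs of this form.

If the conditional laws given $V=v$ are fixed, then the pmf of $S$, the cost, the distortion and the rate minus $H(S|Z)$ are linear in $p(v)$. Hence $|\Sc|+2$ values of $V$ suffice, the minima are attained, and $R^*$ is lower semicontinuous. It is also nonincreasing and, by time sharing, convex. Therefore
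\begin{equation}\label{eq:dual}
R^*(B,D)=\sup_{\lambda,\mu\ge0}\ \{L(\lambda,\mu)-\lambda D-\mu B\}.
\end{equation}

\subsection{Distortion measures}

We call $d$ \emph{faithful} if $\hat{\Yc}=\Yc$ and $d(y,\yh)=0$ exactly when $y=\yh$. We call it \emph{circular} if, in addition, the letters can be placed at distinct points of a circle so that $d(y,\yh)$ is the length of the clockwise arc from $y$ to $\yh$. An example is $d(y,\yh)=(\yh-y)\bmod k$ on $k$ letters.

Fix $\lambda\ge0$. Let $K(y,\yh)=e^{-\lambda d(y,\yh)}$ and $Kq(y)=\sum_{\yh}K(y,\yh)q(\yh)$. The \emph{covering norm} of a function $g\ge0$ on $\Yc$ is
\[
\|g\|=\min\Big\{\sum_{\yh}q(\yh):\ q\ge0,\ Kq\ge g\Big\}.
\]
A \emph{max-sum} on a finite set $\Xc$ is a functional
\[
\Phi(g)=\sum_j\max_{x\in\Xc}\xi_j(x)g(x),\qquad g\ge0,
\]
defined by finitely many functions $\xi_j\ge0$. The covering norm and all max-sums are nondecreasing, positively homogeneous and subadditive. Set
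\[
\Gamma(\lambda)=\inf_{\Phi}\ \max_{\yh}\ \ln\Phi\big(K(\cdot,\yh)\big),
\]
where the infimum is over the max-sums on $\Yc$ with $\Phi(g)\ge\|g\|$ for all $g\ge0$. This number depends only on $d$ and $\lambda$. It is finite, since $\Phi(g)=\sum_y\|1_{\{y\}}\|g(y)$ is allowed. It is nonnegative, since an optimal cover $q$ of $g$ gives $\|g\|\le\Phi(Kq)\le\|g\|\max_{\yh}\Phi(K(\cdot,\yh))$.

\section{Lossy, non-causal compression with actions}\label{sec:conv}

\subsection{The rate-distortion-cost function}

Theorem \ref{thm:exact} is our main result. Its converse part follows from Theorem \ref{thm:conv}, which applies to every distortion measure.

\begin{theorem}[Rate-distortion-cost function for the non-causal case]\label{thm:exact}
Suppose that $|\Yc|=2$, with $\hat{\Yc}$ and $d$ arbitrary, or that $d$ is circular. Then, for every system and all $(B,D)$,
\[
R(B,D)=R^*(B,D),
\]
and this rate is an exponential strong converse bound.
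\end{theorem}

\begin{theorem}[Converse for a general distortion measure]\label{thm:conv}
For every system and every $d$,
\[
R(B,D)\ \ge\ \underline R(B,D):=\sup_{\lambda,\mu\ge0}\ \{L(\lambda,\mu)-\lambda D-\mu B-\Gamma(\lambda)\},
\]
and $\underline R(B,D)$ is an exponential strong converse bound.
\end{theorem}

\begin{corollary}[Hamming distortion]\label{cor:ham}
Under Hamming distortion on any alphabet, every system satisfies
\[
R^*(B,D)-\ln2\ \le\ R(B,D)\ \le\ R^*(B,D).
\]
Moreover, $\underline R(B,0)$ equals the lossless rate \eqref{eq:lossless}, which is therefore an exponential strong converse bound at $(B,0)$.
\end{corollary}

\textit{Remarks}
\begin{itemize}
\item The lower bounds also hold when $Z^n$ is available at the decoder only, since this restricts the class of codes. Thus Corollary \ref{cor:ham} contains the converse of \cite[Theorem 1]{ZCW}.
\item Take $\Lambda=0$, let $A$ be the position of a switch, and let $S$ be a noisy observation of the sources feeding it. Theorem \ref{thm:exact} then gives the rate-distortion function for binary sources and a helpful switcher \cite{PCS} that sets the switch as a function of $S^n$.
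\end{itemize}

The next lemma connects the three statements.

\begin{lemma}\label{lem:gamma}
If $|\Yc|=2$ or $d$ is circular, then $\Gamma(\lambda)=0$ for all $\lambda$. For Hamming distortion, $\Gamma(\lambda)\le\ln\big(1+\min\{1,|\Yc|e^{-\lambda}\}\big)$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:gamma}.
\end{IEEEproof}

By \eqref{eq:dual}, Theorem \ref{thm:conv} and Lemma \ref{lem:gamma} give the converse in Theorem \ref{thm:exact} and the lower bound in Corollary \ref{cor:ham}. For the last claim of the corollary, note that $L$ is nondecreasing in $\lambda$, while $\Gamma(\lambda)\to0$ as $\lambda\to\infty$. Hence $\underline R(B,0)=R^*(B,0)$. This is \eqref{eq:lossless}, because $D=0$ forces $\Yh=Y$.

\subsection*{Achievability}

We use \cite[Theorem 4]{ZCW}, which states that for every system and every $d$,
\begin{equation}\label{eq:ach}
R(B,D)\le R^*(B,D).
\end{equation}
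In that scheme the action encoder covers $S^n$ by a codeword $V^n$ and sets $A_i=a(S_i,V_i)$. The compressor spends rate $I(V;S|Z)$ to name a codeword jointly typical with $(Y^n,Z^n)$. It then spends rate $I(Y;\Yh|V,Z)$ to quantize $Y^n$ given that codeword and $Z^n$.

\subsection*{Proof of Theorem \ref{thm:conv}}

Fix $\lambda,\mu\ge0$. We first express $L=L(\lambda,\mu)$ without auxiliary random variables. For a function $f\ge0$ on $\Yc\times\Zc$, let
\[
G_s(f)=\max_a\ \exp\E\big[\ln f(Y,Z)-\mu\Lambda(a,s,Y)\big],
\]
where $(Y,Z)\sim p(y|a,s)p(z|s)$ and $e^{-\infty}=0$. Let $\Qc$ be the set of functions $q(\yh,z)\ge0$ with $\sum_{\yh,z}p(z)q(\yh,z)\le1$, and write $Kq(y,z)=\sum_{\yh}K(y,\yh)q(\yh,z)$. Let $\Cc$ be the convex hull of the vectors $(G_s(Kq))_{s\in\Sc}$, $q\in\Qc$. It is compact and contains a strictly positive vector.

\begin{lemma}\label{lem:var}
$L=\min_{u\in\Cc}\E[-\ln u(S)]$.
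\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:var}.
\end{IEEEproof}

The next lemma takes the place of the Csisz\'ar sum identity. Given functionals $\Psi_s$ on the nonnegative functions on $\Xc$, define functionals on the nonnegative functions on $\Xc^n$ recursively by
\[
\Psi_{s^n}(F)=\Psi_{s^{n-1}}\big(x^{n-1}\mapsto\Psi_{s_n}(F(x^{n-1},\cdot))\big).
\]
For a max-sum $\Phi$, put $\xi_{j^n}(x^n)=\prod_i\xi_{j_i}(x_i)$ and $\Phi_n(F)=\sum_{j^n}\max_{x^n}\xi_{j^n}(x^n)F(x^n)$.

\begin{lemma}\label{lem:tensor}
Let each $\Psi_s$ be nonnegative, nondecreasing and positively homogeneous, and let $\Phi$ be a max-sum. If $\sum_s\Psi_s\le\Phi$, then $\sum_{s^n}\Psi_{s^n}\le\Phi_n$ for all $n$.
\end{lemma}
\begin{IEEEproof}
We use induction on $n$. We have
\begin{align*}
\sum_{s^n}\Psi_{s^n}(F)
&\stackrel{(a)}{\le}\sum_{s_n}\sum_{j^{n-1}}\max_{x^{n-1}}\ \xi_{j^{n-1}}(x^{n-1})\,\Psi_{s_n}\big(F(x^{n-1},\cdot)\big)\\
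&\stackrel{(b)}{\le}\sum_{j^{n-1}}\sum_{s_n}\Psi_{s_n}\Big(\max_{x^{n-1}}\xi_{j^{n-1}}(x^{n-1})F(x^{n-1},\cdot)\Big)\\
&\stackrel{(c)}{\le}\sum_{j^{n-1}}\Phi\Big(\max_{x^{n-1}}\xi_{j^{n-1}}(x^{n-1})F(x^{n-1},\cdot)\Big)=\Phi_n(F).
\end{align*}
Here $(a)$ is the induction hypothesis for each fixed $s_n$, $(b)$ uses homogeneity and monotonicity, and $(c)$ is the assumption.
\end{IEEEproof}

\textit{A single-letter inequality.} Let $u^*$ attain the minimum in Lemma \ref{lem:var}. It is strictly positive. Put $w(s)=p(s)/u^*(s)$. Differentiating along the segment from $u^*$ to any $u\in\Cc$ gives $\sum_sw(s)u(s)\le1$. In particular,
\begin{equation}\label{eq:kkt}
\sum_sw(s)G_s(Kq)\le1\qquad\text{for all }q\in\Qc.
\end{equation}
For $0<r\le1$ define
\[
\Psi_s(f)=w(s)\max_a\Big(\sum_{y,z}p(y|a,s)p(z|s)e^{-r\mu\Lambda(a,s,y)}f(y,z)^r\Big)^{1/r}.
\]
As $r\downarrow0$, $\Psi_s(Kq)$ decreases to $w(s)G_s(Kq)$. All these functions are continuous on the compact set $\Qc$, so the convergence is uniform by Dini's theorem. Given $\delta>0$, \eqref{eq:kkt} therefore lets us fix $r$ such that $\sum_s\Psi_s(Kq)\le e^\delta$ on $\Qc$.

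Fix also a max-sum $\Phi\ge\|\cdot\|$ with $\Phi(K(\cdot,\yh))\le e^{\Gamma+\delta}$ for all $\yh$, where $\Gamma=\Gamma(\lambda)$. For any $f\ge0$, cover each $f(\cdot,z)$ optimally. Monotonicity and homogeneity then give
\begin{equation}\label{eq:single}
\sum_s\Psi_s(f)\le e^\delta\sum_zp(z)\|f(\cdot,z)\|\le e^\delta\sum_zp(z)\Phi(f(\cdot,z)).
\end{equation}
The right side is a max-sum on $\Xc=\Yc\times\Zc$, with terms indexed by $(j,z)$.

\textit{Application to a code.} Given a code, let $\yh_i(m,z^n)$ be the $i$th letter of $f_d(m,z^n)$, and put
\[
F(y^n,z^n)=\sum_{m=1}^M\prod_{i=1}^nK\big(y_i,\yh_i(m,z^n)\big).
\]
The functional $\Phi_n$ is subadditive, and it is multiplicative on product functions. Hence \eqref{eq:single} and Lemma \ref{lem:tensor} yield
\begin{equation}\label{eq:upper}
\sum_{s^n}\Psi_{s^n}(F)\le e^{n\delta}\sum_{z^n}p(z^n)\Phi_n(F(\cdot,z^n))\le Me^{n(\Gamma+2\delta)}.
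\end{equation}
For a lower bound, define
\[
W=-\sum_{i=1}^n\ln u^*(S_i)-\lambda d_n-\mu\Lambda_n.
\]
Keeping only the transmitted message gives $F(Y^n,Z^n)\ge e^{-\lambda d_n}$. Replacing the $n$ maxima in $\Psi_{s^n}$ by the actions $f_a(s^n)$, we get
\[
\Psi_{s^n}(F)\ge p(s^n)\big(\E[e^{rW}\,|\,S^n=s^n]\big)^{1/r}.
\]
Sum over $s^n$, and use \eqref{eq:upper} and the convexity of $t\mapsto t^{1/r}$. If $M\le e^{nR}$, the result is
\begin{equation}\label{eq:mgf}
\E e^{rW}\le e^{rn(R+\Gamma+2\delta)}.
\end{equation}

By Jensen's inequality, \eqref{eq:mgf} implies
\[
nL-\lambda\E d_n-\mu\E\Lambda_n=\E W\le n(R+\Gamma+2\delta).
\]
Since $\delta,\lambda,\mu$ are arbitrary, $R(B,D)\ge\underline R(B,D)$.

Finally, let $R<\underline R(B,D)$. Choose $\lambda,\mu,\delta$ with $R+4\delta\le L-\lambda D-\mu B-\Gamma$. If $\Lambda_n\le nB$ and $d_n\le nD$, then either $-\sum_i\ln u^*(S_i)<n(L-\delta)$ or $W\ge n(R+\Gamma+3\delta)$. The first event has probability at most $e^{-c'n}$ for some $c'>0$, by Hoeffding's inequality. The second has probability at most $e^{-r\delta n}$, by \eqref{eq:mgf} and Markov's inequality. This completes the proof.

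\subsection{Example}

We take the binary example of \cite{ZCW} and add Hamming distortion. The state is a fair bit, $Z=\emptyset$, the cost is $\Lambda=A\in\{0,1\}$, and $Y=S\oplus A\oplus N$ with independent noise $N\sim\mathrm{Bern}(\alpha)$, $0<\alpha<1/2$.

By symmetry, the minimum in Lemma \ref{lem:var} is attained at a vector with equal coordinates. Thus $e^{-L}=\max_q\frac12[G_0(Kq)+G_1(Kq)]$. For a pmf $q$ we have $Kq=(1+e^{-\lambda})(1-t,t)$, where $t$ ranges over the values with $\min\{t,1-t\}\ge1/(1+e^{\lambda})$. With $b_0=t^\alpha(1-t)^{1-\alpha}$ and $b_1=t^{1-\alpha}(1-t)^\alpha$,
\[
G_0+G_1=(1+e^{-\lambda})\max\big\{b_0+b_1,\ (1+e^{-\mu})b_0,\ (1+e^{-\mu})b_1\big\}.
\]
The largest value of $b_0+b_1$ is $1$, and $b_0$ is largest at $t_\lambda=\max\{\alpha,1/(1+e^\lambda)\}$. Theorem \ref{thm:exact} now gives the whole tradeoff:
\[
R(B,D)=\sup_{\lambda,\mu\ge0}\Big\{\ln\frac{2}{1+e^{-\lambda}}
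-\Big[\ln(1+e^{-\mu})+\alpha\ln t_\lambda+(1-\alpha)\ln(1-t_\lambda)\Big]^+-\lambda D-\mu B\Big\}.
\]
At $D=0$ this is the non-causal rate-cost function computed in \cite{ZCW}.

\section{Larger output alphabets}\label{sec:large}

\subsection{Classification of faithful distortion measures}

One would like to remove the hypothesis on $d$ in Theorem \ref{thm:exact}. Among faithful distortion measures it cannot be weakened at all.

\begin{theorem}[Distortion measures for which the bound is tight]\label{thm:class}
For a faithful $d$, the following are equivalent.
\begin{enumerate}
\item $R(B,D)=R^*(B,D)$ for every system and all $(B,D)$.
\item $\Gamma(\lambda)=0$ for all $\lambda\ge0$.
\item $d$ is circular.
\end{enumerate}
\end{theorem}

The necessity part rests on the following result, in which $d$ need not be faithful.

\begin{theorem}[Strict improvement on the single-letter bound]\label{thm:fail}
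Let $\yh_0\ne\yh_1$ be the unique minimizers of $d(y',\cdot)$ and $d(y'',\cdot)$, respectively, and put $\Delta(y)=d(y,\yh_1)-d(y,\yh_0)$. Suppose that $\Delta(y''')\notin\{\Delta(y'),\Delta(y'')\}$ for some letter $y'''$. Then there are a system with $Z=\emptyset$ and $|\Sc|=|\Ac|\le3$, and a pair $(B,D)$, such that
\[
R(B,D)<R^*(B,D).
\]
If $\Delta(y''')$ lies between $\Delta(y')$ and $\Delta(y'')$, one can take $|\Sc|=|\Ac|=2$.
\end{theorem}

\textit{Remarks}
\begin{itemize}
\item Let $d$ be faithful and symmetric on at least three letters. Take $y',y''$ at maximum distance. Any other letter has $|\Delta(y''')|<d(y',y'')$, so there is a counterexample with binary states and actions. This covers Hamming distortion, absolute error and squared error.
\item The theorem also applies to $\Yc=\{0,1,2\}$, $\hat{\Yc}=\{0,1\}$ and $d=1_{\{y\ne\yh\}}$. A third output letter is therefore enough for failure even when the state, action and reconstruction alphabets are all binary.
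\end{itemize}

\subsection*{Proof of Theorem \ref{thm:class}}

Lemma \ref{lem:gamma} gives 3)$\Rightarrow$2). Theorem \ref{thm:conv}, \eqref{eq:dual} and \eqref{eq:ach} give 2)$\Rightarrow$1).

Assume 1). By Theorem \ref{thm:fail} with $y'=\yh_0=u$ and $y''=\yh_1=v$, all letters $y$ and $u\ne v$ satisfy
\begin{equation}\label{eq:alt}
d(y,v)=d(y,u)+d(u,v)\qquad\text{or}\qquad d(y,u)=d(y,v)+d(v,u).
\end{equation}
Call one letter $1$. By \eqref{eq:alt} the numbers $a_y=d(1,y)$ are distinct. Number the letters so that they increase. Then $d(u,v)=a_v-a_u$ for $u<v$, again by \eqref{eq:alt}.

Let $u<v<w$. Since $d(u,w)>d(v,w)$, applying \eqref{eq:alt} to $y=v$ and the pair $u,w$ gives $d(v,u)=d(v,w)+d(w,u)$. In particular $d(v,u)>d(w,u)$, so applying it to $y=w$ and the pair $u,v$ gives $d(w,v)=d(w,u)+d(u,v)$. The three round trips $d(u,v)+d(v,u)$, $d(v,w)+d(w,v)$ and $d(u,w)+d(w,u)$ therefore all equal $d(u,v)+d(v,w)+d(w,u)$. It follows that all pairs of distinct letters have the same round trip $C$, and $C>\max_ya_y$. Thus $d$ is the clockwise distance between the points $a_y$ on a circle of circumference $C$.

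\subsection{Proof of Theorem \ref{thm:fail}}

We build a system whose output is either the state or, with small probability, an intermediate letter. The better code groups the positions into pairs, and each position uses the state of its partner as its action. Throughout, $\mu=1$ and $Z$ is omitted.

\subsection*{Choice of $\lambda$ and of the weights}

Note that $\Delta(y')>0>\Delta(y'')$. Rename $y',y'',y'''$ as $0,*,1$ in decreasing order of $\Delta$. We fix $\lambda$ large enough for the following two constructions.

First, there are weights $\nu_0,\nu_1>0$ and $\nu_*\ge0$ with
\begin{equation}\label{eq:nu}
\sum_{y\in\{0,*,1\}}\nu_yK(y,\yh)\ \begin{cases}=1,&\yh\in\{\yh_0,\yh_1\},\\<1,&\text{otherwise.}\end{cases}
\end{equation}
Indeed, as $\lambda\to\infty$ the rows $K(y',\cdot)/K(y',\yh_0)$ and $K(y'',\cdot)/K(y'',\yh_1)$ tend to the indicators of $\yh_0$ and $\yh_1$. For large $\lambda$ this gives a solution with $\nu_{y'},\nu_{y''}>0$ and $\nu_{y'''}=0$. By continuity there is also one with $\nu_{y'''}$ small and positive. We use the first solution if $y'''=*$ and the second otherwise. Let
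\[
\Sc=\Ac=\{y:\nu_y>0\}.
\]

Second, the ratios $\ell_y=K(y,\yh_1)/K(y,\yh_0)=e^{-\lambda\Delta(y)}$ satisfy $\ell_0<\ell_*<\ell_1$. So there are $\omega_0,\omega_1>0$ with
\[
K(*,\yh_j)=\omega_0K(0,\yh_j)+\omega_1K(1,\yh_j),\qquad j=0,1.
\]
The $2\times2$ matrix $\tau_{sj}=\omega_sK(s,\yh_j)/K(*,\yh_j)$ has column sums $1$, and $\tau_{s1}=\tau_{s0}\ell_s/\ell_*$. Hence $\tau_{01}\le\ell_0/\ell_*$ and $\tau_{10}\le\ell_*/\ell_1$, so $\tau$ tends to the identity as $\lambda\to\infty$. Consider the pmf
\[
J=\frac1{46}\begin{pmatrix}15&15\\15&1\end{pmatrix}
\]
on $\{0,1\}^2$, with marginal $(J(0),J(1))=(15/23,8/23)$. For large $\lambda$, the symmetric matrix $J'=\tau^{-1}J(\tau^{-1})^{\mathsf T}$ has positive entries, and they sum to one. Let $Q$ be the pmf on $\{\yh_0,\yh_1\}^2$ with $Q(\yh_j,\yh_k)$ proportional to $J'_{jk}/(K(*,\yh_j)K(*,\yh_k))$, and set
\[
F(y_1,y_2)=\sum_{j,k}Q(\yh_j,\yh_k)K(y_1,\yh_j)K(y_2,\yh_k).
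\]
Then $F$ is symmetric, and for $s,s'\in\{0,1\}$,
\begin{equation}\label{eq:F}
\omega_s\omega_{s'}F(s,s')=F(*,*)J(s,s'),\qquad \omega_sF(s,*)=F(*,*)J(s).
\end{equation}

For a positive function $f$ on $\Yc$ and $s\in\{0,1\}$, put $t_s(f)=\omega_sf(s)/f(*)$. If $f=Kq$ with $q$ supported on $\{\yh_0,\yh_1\}$, then $t_0+t_1=1$. Let $x_{sa}=t_s(F(\cdot,a))$. By \eqref{eq:F},
\[
(x_{00},x_{10})=(\tfrac12,\tfrac12),\qquad(x_{01},x_{11})=(\tfrac{15}{16},\tfrac1{16}),\qquad(x_{0*},x_{1*})=(\tfrac{15}{23},\tfrac8{23}).
\]

\subsection*{The channel and the cost}

In state $s$, action $a$ has cost $\Lambda_{sa}$. It produces $Y=*$ with probability $\rho_{sa}$ and $Y=s$ otherwise. Thus $G_s=\max_a\phi_{sa}$, where
\[
\phi_{sa}(f)=e^{-\Lambda_{sa}}f(s)^{1-\rho_{sa}}f(*)^{\rho_{sa}}.
\]
If $*\in\Sc$, set $\rho_{*a}=\Lambda_{*a}=0$. For $s\in\{0,1\}$ we use a small $\e>0$ and parameters $\sigma_{sa}\ge0$. Put
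\[
\eta_a=x_{0a}\sigma_{0a}+x_{1a}\sigma_{1a},\qquad\gamma_{sa}=\sigma_{sa}-\eta_a,\qquad
\e_s=\frac{\e\,\omega_s}{\nu_s},\qquad\rho_{sa}=\frac{\e_s\sigma_{sa}}{1+\e_s\gamma_{sa}},
\]
and choose $\Lambda_{sa}$ so that
\begin{equation}\label{eq:phi}
\phi_{sa}(f)=(1+\e_s\gamma_{sa})\,f(s)\Big(\frac{x_{sa}}{t_s(f)}\Big)^{\rho_{sa}}.
\end{equation}
(Adding a common constant would make the costs nonnegative and would only shift $B$.) For the actions $0$ and $1$ we take
\[
(\sigma_{00},\sigma_{10})=(3,0),\qquad(\sigma_{01},\sigma_{11})=(0,2).
\]
Then $\eta_0=\frac32$, $\eta_1=\frac18$, and $(\gamma_{00},\gamma_{10},\gamma_{01},\gamma_{11})=(\frac32,-\frac32,-\frac18,\frac{15}8)$.

If $*\in\Ac$, we choose $\sigma_{0*}$ and $\sigma_{1*}$, depending on $\e$, so that $\phi_{0*}=\phi_{00}$. This means
\[
\rho_{0*}=\rho_{00},\qquad 1+\e_0\gamma_{0*}=(1+\tfrac32\e_0)(\tfrac{23}{30})^{\rho_{00}}.
\]
These equations determine $\gamma_{0*}$ and $\sigma_{0*}$. The identity $\gamma_{0*}=\frac8{23}(\sigma_{0*}-\sigma_{1*})$ then determines $\sigma_{1*}$. As $\e\to0$,
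\begin{equation}\label{eq:limits}
\sigma_{0*}\to3,\qquad\eta_*\to\tfrac32+3\ln\tfrac{30}{23}=2.297\ldots,\qquad\sigma_{1*}\to0.979\ldots.
\end{equation}
So the channel is well defined for small $\e$.

\subsection*{Analysis of one letter}

We claim that, for small $\e$,
\begin{equation}\label{eq:one}
\sum_{s\in\Sc}\nu_sG_s(Kq)\le1\qquad\text{for every pmf }q\text{ on }\hat{\Yc}.
\end{equation}
Let $f=Kq$, and suppose that states $0$ and $1$ use actions $a$ and $b$. By \eqref{eq:phi}, the corresponding sum is
\begin{equation}\label{eq:split}
\sum_{s\in\Sc}\nu_sf(s)+\e f(*)\big[\psi_{0a}(t_0)+\psi_{1b}(t_1)\big],
\qquad
\psi_{sa}(t)=\frac t{\e_s}\Big[(1+\e_s\gamma_{sa})\Big(\frac{x_{sa}}t\Big)^{\rho_{sa}}-1\Big].
\end{equation}

Suppose first that $q$ is supported on $\{\yh_0,\yh_1\}$. Then the first term of \eqref{eq:split} is $1$ and $t_0+t_1=1$. We must show that $\psi_{0a}(t_0)+\psi_{1b}(t_1)\le0$. The inequality $z^\rho\le1-\rho+\rho z$ gives $\psi_{sa}(t)\le\sigma_{sa}x_{sa}-\eta_at$. This settles the case $a=b$. Since $\phi_{0*}=\phi_{00}$, only the pairs $(a,b)=(1,0)$, $(0,1)$ and $(1,*)$ remain.

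As $\e\to0$, $\psi_{sa}$ and its derivative converge, uniformly on compact subsets of $(0,\infty)$, to
\[
\bar\psi_{sa}(t)=t\big[\sigma_{sa}-\eta_a-\sigma_{sa}\ln(t/x_{sa})\big]
\]
and its derivative. Here the parameters for $a=*$ take their limiting values. Since $K>0$, the numbers $t_s(Kq)$ stay in such a compact set. It is therefore enough to bound the three limits by negative constants.

If $\sigma_{sa}=0$, then $\bar\psi_{sa}(t)=-\eta_at$. If $\sigma_{sa}>0$, maximizing over $t$ shows that, for every real $\zeta$,
\[
\bar\psi_{sa}(t)+\zeta t\le\sigma_{sa}x_{sa}\,e^{(\zeta-\eta_a)/\sigma_{sa}}.
\]
We use this with $\zeta=14/5$ in the second line below, and with $\zeta=1/8$ and \eqref{eq:limits} in the third:
\begin{align*}
\bar\psi_{01}(t_0)+\bar\psi_{10}(t_1)&=-\tfrac18t_0-\tfrac32t_1\le-\tfrac18,\\
\bar\psi_{00}(t_0)+\bar\psi_{11}(t_1)&\le\tfrac32e^{13/30}+\tfrac18e^{107/80}-\tfrac{14}5<2.314+0.477-2.8<0,\\
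\bar\psi_{01}(t_0)+\bar\psi_{1*}(t_1)&\le\tfrac8{23}e^{-2}-\tfrac18<0.
\end{align*}

Now let $q$ have mass $\delta>0$ outside $\{\yh_0,\yh_1\}$, and let $q'$ be obtained by moving this mass to $\yh_0$. On passing from $q'$ to $q$, the first term of \eqref{eq:split} decreases by at least $c\delta$, by \eqref{eq:nu}. The second changes by at most $c'\e\delta$, because the $\psi_{sa}$ and their derivatives are uniformly bounded. The positive constants $c,c'$ do not depend on $q$ or on small $\e$. This proves \eqref{eq:one}.

\subsection*{Analysis of two letters}

For states $(s,s')$ use the actions $(s',s)$, and let $(Y_1,Y_2)$ be the outputs. Define
\[
T(s,s')=\nu_s\nu_{s'}\exp\big(\E\ln F(Y_1,Y_2)-\Lambda_{ss'}-\Lambda_{s's}\big),\qquad\Theta=\sum_{s,s'\in\Sc}T(s,s').
\]
Expand the expectation, and use \eqref{eq:phi} with $f=F(\cdot,s')$ and with $f=F(\cdot,s)$. This gives
\[
T(s,s')=\nu_s\nu_{s'}F(s,s')(1+\e_s\gamma_{ss'})(1+\e_{s'}\gamma_{s's})
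\Big(\frac{F(s,s')F(*,*)}{F(s,*)F(*,s')}\Big)^{\rho_{ss'}\rho_{s's}},
\]
where $\e_*\gamma_{*a}$ is read as $0$. By \eqref{eq:nu}, $\sum\nu_s\nu_{s'}F(s,s')=1$. The terms linear in $\gamma$ cancel exactly, because for each $s'$,
\[
\sum_s\nu_sF(s,s')\e_s\gamma_{ss'}=\e F(*,s')\,(x_{0s'}\gamma_{0s'}+x_{1s'}\gamma_{1s'})=0.
\]
Using \eqref{eq:F} for the remaining terms, we find $\Theta=1+\kappa F(*,*)\e^2+O(\e^3)$, where
\[
\kappa=\sum_{s,s'\in\{0,1\}}J(s,s')\Big[\gamma_{ss'}\gamma_{s's}+\sigma_{ss'}\sigma_{s's}\ln\frac{J(s,s')}{J(s)J(s')}\Big].
\]
Inserting the values,
\begin{align*}
46\kappa&=15\Big(\frac94-9\ln\frac{30}{23}\Big)+30\cdot\frac3{16}+\Big(\frac{225}{64}-4\ln\frac{128}{23}\Big)\\
&=\frac{2745}{64}-135\ln\frac{30}{23}-4\ln\frac{128}{23}\ >\ 42.89-35.88-6.87\ >\ 0.
\end{align*}
We fix $\e$ so small that \eqref{eq:one} holds and $\Theta>1$.

\subsection*{Passage to an i.i.d.\ state}

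The pmf $P=T/\Theta$ on $\Sc^2$ is symmetric and strictly positive. We take its marginal $p$ as the state distribution, which completes the system. Put $L_0=\E\ln(\nu_S/p(S))$. By \eqref{eq:one} and Jensen's inequality, every $u\in\Cc$ satisfies $\E\ln(\nu_Su(S)/p(S))\le0$. Lemma \ref{lem:var} therefore gives
\begin{equation}\label{eq:L0}
L(\lambda,1)\ge L_0.
\end{equation}

Now regard $n=2m$ letters as one letter of a block system, with summed cost and distortion. Let $L_n$ be its value of $L(\lambda,1)$. A permutation $\pi$ of $[1:n]$ splits the positions into the pairs $(\pi(2i-1),\pi(2i))$. Let $Q_\pi$ and $P_\pi$ be the products of $Q$ and of $P$ over these pairs. With the actions above in each pair, the block system satisfies
\[
G_{s^n}(K^{\otimes n}Q_\pi)\ge\Theta^mP_\pi(s^n)\Big/\prod_i\nu_{s_i}.
\]
Let $\bar P$ be the average of $P_\pi$ over all $\pi$. Averaging these vectors and applying Lemma \ref{lem:var} to the block system, we get
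\begin{equation}\label{eq:Ln}
L_n\le nL_0-m\ln\Theta+\KL(p^{\otimes n}\|\bar P),
\end{equation}
where $\KL$ denotes relative entropy.

We show that the last term is $o(n)$. Let $s^n$ have type $\hat p$, and put $\beta=\min_s\hat p(s)/p(s)\le1$. Its symbols suffice to form $\lfloor\beta mP(s,s')\rfloor$ ordered pairs of each kind $(s,s')$. Pair the remaining symbols arbitrarily, and let $\tilde P$ be the type of the resulting $m$ pairs. By the standard estimate for the probability of a type \cite{CK}, $\bar P$ gives the type class of $s^n$ probability at least $(m+1)^{-9}e^{-m\KL(\tilde P\|P)}$. Both $\bar P$ and $p^{\otimes n}$ are constant on this class, so
\[
\ln\frac{p^{\otimes n}(s^n)}{\bar P(s^n)}\le9\ln(m+1)+m\KL(\tilde P\|P).
\]
Under $p^{\otimes n}$ we have $\beta\to1$, and hence $\tilde P\to P$, in probability. Since $P>0$, the quantity $\KL(\tilde P\|P)$ is bounded and its mean tends to zero. The last term of \eqref{eq:Ln} is thus $o(n)$.

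Fix $n$ with $L_n<nL_0$. Let $nB$ and $nD$ be the cost and the distortion of a pmf that attains $L_n$. Apply \eqref{eq:ach} to the block system, and then use \eqref{eq:L0} and \eqref{eq:dual}:
\[
R(B,D)\le\frac{L_n}n-\lambda D-B<L(\lambda,1)-\lambda D-B\le R^*(B,D).
\]
This proves Theorem \ref{thm:fail}.

\section{Conclusion and future directions}\label{sec:concl}

The lossless theorem for compression with non-causal actions extends to all distortion levels when the output is binary or the distortion measure is circular. No other faithful distortion measure admits this extension for all systems, although for Hamming distortion the single-letter expression is always correct to within one bit.

Several questions remain. We have not determined $R(B,D)$ for the systems of Theorem \ref{thm:fail}, and we do not know the best constant in Corollary \ref{cor:ham}. For distortion measures that are not faithful, we have a sufficient condition for tightness and a necessary one, but no full classification. Finally, when the side information is available at the decoder only, our lower bounds still apply, but the exact tradeoff at positive distortion is open.

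\appendices

\section{Proof of Lemma \ref{lem:gamma}}\label{app:gamma}

If $\lambda=0$, then $\|g\|=\max_yg(y)$ is a max-sum and $\Gamma=0$. Let $\lambda>0$.

\textit{Binary output.} We show that the covering norm is itself a max-sum. This is an instance of a known fact about max-zonoids in the plane \cite{Molchanov}. By linear programming duality, $\|g\|$ is the maximum of $\alpha g(0)+\beta g(1)$ over the polygon
\[
\{(\alpha,\beta)\ge0:\ \alpha K(0,\yh)+\beta K(1,\yh)\le1\text{ for all }\yh\}.
\]
List its undominated vertices as $(\alpha_j,\beta_j)$, $1\le j\le k$, with $\alpha_j$ decreasing and $\beta_j$ increasing. We claim that
\[
\|g\|=\alpha_kg(0)+\beta_1g(1)+\sum_{j<k}\max\big\{(\alpha_j-\alpha_{j+1})g(0),\ (\beta_{j+1}-\beta_j)g(1)\big\}.
\]
Suppose that vertex $i$ is optimal for $g$. By convexity of the polygon, the second entry attains the maximum for $j<i$, and the first does so for $j\ge i$. The right side then telescopes to $\alpha_ig(0)+\beta_ig(1)$, which proves the claim. Since $\|K(\cdot,\yh)\|\le1$, we get $\Gamma=0$.

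\textit{Circular distortion.} Let $C$ be the circumference. Index the letters cyclically in clockwise order, and put $k_y=K(y,y+1)$. Then
\begin{equation}\label{eq:inverse}
K(y,\yh)-k_yK(y+1,\yh)=(1-e^{-\lambda C})1_{\{\yh=y\}}.
\end{equation}
So $K$ is invertible, with $K^{-1}h(y)=(h(y)-k_yh(y+1))/(1-e^{-\lambda C})$. For $g\ge0$, put $\bar g(y)=\max_{x}K(y,x)g(x)$. Then $\bar g\ge g$, and \eqref{eq:inverse} gives $\bar g(y)\ge k_y\bar g(y+1)$. Hence $q=K^{-1}\bar g$ is nonnegative and covers $g$. Its total mass is
\[
\Phi(g)=\sum_y\frac{1-k_{y-1}}{1-e^{-\lambda C}}\ \max_xK(y,x)g(x).
\]
This is a max-sum with $\Phi(g)\ge\|g\|$. If $g=K(\cdot,\yh)$, the triangle inequality for $d$ gives $\bar g=g$, so that $\Phi(g)=1$. Thus $\Gamma=0$.

\textit{Hamming distortion.} Put $\theta=e^{-\lambda}$ and, for $U\subseteq\Yc$,
\[
c(U)=\frac{|U|}{1-\theta+\theta|U|}.
\]
The cover $q=1_U/(1-\theta+\theta|U|)$ shows that $\|1_U\|\le c(U)$. Take independent exponential variables $X_y$, $y\in\Yc$, of rate $\theta$, and a further one, $X$, of rate $1-\theta$. Let $\Xi=\{y:X_y<X\}$, so that $\Pr\{\Xi\cap U\ne\emptyset\}=\theta c(U)$. Define the max-sum
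\[
\Phi(g)=\theta^{-1}\E\max_y1_\Xi(y)g(y)=\int_0^\infty c(\{g>t\})\,dt.
\]
Decomposing $g$ into the indicators of its level sets and using subadditivity gives $\|g\|\le\Phi(g)$. Finally,
\[
\Phi(K(\cdot,\yh))=1-\theta+\theta c(\Yc)\le1+\min\{1,\theta|\Yc|\}.
\]

\section{Proof of Lemma \ref{lem:var}}\label{app:var}

Every joint pmf allowed in \eqref{eq:Rstar} satisfies
\begin{equation}\label{eq:rate}
I(V;S|Z)+I(Y;\Yh|V,Z)=\E\ln\frac{p(V|S)\,p(\Yh|Y,V,Z)}{p(V,\Yh|Z)}.
\end{equation}

First take such a pmf. Put $q_v(\yh,z)=p(\yh,z|v)/p(z)$, which lies in $\Qc$, and $u(s)=\sum_vp(v)G_s(Kq_v)$, which lies in $\Cc$. By \eqref{eq:rate}, the objective \eqref{eq:lag} equals
\begin{align*}
&\E\ln\frac{p(V|S)}{p(V)}+\E\ln\frac{p(\Yh|Y,V,Z)}{K(Y,\Yh)q_V(\Yh,Z)}+\mu\E\Lambda\\
&\qquad\stackrel{(a)}{\ge}\E\ln\frac{p(V|S)}{p(V)}-\E\ln Kq_V(Y,Z)+\mu\E\Lambda\\
&\qquad\stackrel{(b)}{\ge}\E\ln\frac{p(V|S)}{p(V)G_S(Kq_V)}\ \stackrel{(c)}{\ge}\ \E[-\ln u(S)].
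\end{align*}
Steps $(a)$ and $(c)$ use the log-sum inequality. Step $(b)$ holds because, given $(S,V)=(s,v)$, the pair $(Y,Z)$ has law $p(y|a(s,v),s)p(z|s)$. Hence $L\ge\min_{\Cc}\E[-\ln u(S)]$.

Conversely, let $u(s)=\sum_v\pi_vG_s(Kq_v)$ be a strictly positive element of $\Cc$, where $\pi$ is a pmf and $q_v\in\Qc$. Let $a(s,v)$ attain the maximum in $G_s(Kq_v)$, and define
\[
p(v|s)=\frac{\pi_vG_s(Kq_v)}{u(s)},\qquad p(\yh|y,v,z)=\frac{K(y,\yh)q_v(\yh,z)}{Kq_v(y,z)}.
\]
The last denominator is positive with probability one, since $p(v|s)>0$ implies $G_s(Kq_v)>0$. Substitution gives
\[
\E[-\ln u(S)]=\E\ln\frac{p(V|S)\,p(\Yh|Y,V,Z)}{\pi_Vq_V(\Yh,Z)}+\lambda\E d+\mu\E\Lambda.
\]
The measure $\pi_vq_v(\yh,z)p(z)$ has total mass at most one. By the log-sum inequality, the first term on the right is therefore at least \eqref{eq:rate}. Hence $\E[-\ln u(S)]\ge L$.

\end{document}
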